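\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\ssm}{\smallsetminus}

\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}

\title{Ball quotient compactifications from isogenies\\ with a common kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Di Cerbo and Stover showed that one smooth projective surface can be the toroidal compactification of arbitrarily many different ball quotients. We give a short proof, in which Hirzebruch's four elliptic curves are pulled back by explicit isogenies that all have the same kernel. We also verify that the resulting lattices are neat.
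\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
%%%%%%%%%%%%%%%%%%%%

Let $\Gamma \subset \PU(2,1)$ be a neat nonuniform lattice, acting on the unit ball $\B^2 \subset \C^2$. Filling each cusp of $\B^2/\Gamma$ with an elliptic curve produces a smooth projective surface, the \emph{toroidal compactification} \cite{AMRT, Mok}. This surface does not determine the ball quotient, and Di Cerbo and Stover \cite{DS} proved that the ambiguity can be arbitrarily large. Further surfaces with two realizations appear in \cite[\S 5]{DSBielliptic} and \cite[\S 6]{DG}. The aim of this note is a simpler proof of the theorem of \cite{DS}.

\begin{thm}[Di Cerbo--Stover]\label{thm:Main}
For every $n \ge 1$ there are neat lattices $\Gamma_1, \dots, \Gamma_n \subset \PU(2,1)$ such that the quotients $Y_j = \B^2/\Gamma_j$ are pairwise nonisomorphic and all have the same smooth projective surface $X$ as their toroidal compactification.
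\end{thm}

Let $E$ be the elliptic curve with an automorphism of order $6$ fixing the origin, and write $E[d]$ for its $d$-torsion subgroup. Our surface $X$ is the blowup of $E \times E$ at $E[3] \times E[3 \cdot 2^n]$. This finite group is the kernel of each of the isogenies
\[
(z,w) \longmapsto 3\,(z,\ 2^j z + 2^n w), \qquad 1 \le j \le n,
\]
and the $j$th one pulls a ball quotient of Hirzebruch \cite{Hirzebruch} back to a ball quotient $Y_j \subset X$ with $9(4^j+3)$ cusps.

The plan of covering Hirzebruch's example and separating the covers by their numbers of cusps is that of \cite{DS}. Pullback by isogenies goes back to Hirzebruch and Holzapfel \cite[Prop.\ 2.6]{Holzapfel04}, and Kasparian \cite[\S 4]{Kasparian} counted the cusps for diagonal isogenies. In \cite{DS} the covers are defined by homomorphisms $\pi_1(E \times E) \to \Z/3^n$. Their cusps are counted by finding the images of four subgroups, with cases modulo $3$, and their compactifications are then matched by following generators of the kernels under a shear. Our isogenies also differ from one another by shears. The gain comes from writing down the covering maps themselves: there is only one surface from the start, so no isomorphism has to be constructed, and the cusps can be read off from linear equations.

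The factor $3$ serves only to ensure neatness, which is asserted without proof in \cite{DS}. What is immediate from either construction is that the lattices are torsion free with unipotent parabolic elements, and some authors take this as the definition of neat (e.g., \cite{Eyssidieux}). A reader who does the same, or who takes neatness of Hirzebruch's lattice for granted, can delete the factor $3$ and skip \S\ref{ssec:Neat}. That subsection proves the stronger condition on eigenvalues by which neatness is defined in \cite{DS}, and it is the only place where arithmeticity is used.

Section \ref{sec:Prelim} recalls the background and deals with neatness. Theorem \ref{thm:Main} is proved in \S\ref{sec:Proof}.

%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:Prelim}
%%%%%%%%%%%%%%%%%%%%

\subsection{Ball quotients and toroidal compactifications}\label{ssec:Ball}

Let $\Gamma \subset \PU(2,1)$ be a torsion free nonuniform lattice whose parabolic elements are unipotent. Then $Y = \B^2/\Gamma$ has a smooth projective toroidal compactification $Y^*$, and $Y^* \ssm Y$ is a disjoint union of elliptic curves, one for each cusp (that is, each end) of $Y$ \cite{AMRT, Mok}.

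This construction is compatible with \'etale covers. If $X \to Y^*$ is a connected finite \'etale cover, then the preimage $Y' \subset X$ of $Y$ is the complement of a curve, so it is connected. Thus $Y' = \B^2/\Gamma'$ with $\Gamma'$ of finite index in $\Gamma$. Its toroidal compactification is $X$, since both surfaces are the normalization of $Y^*$ in the function field of $Y'$.

\subsection{Hirzebruch's ball quotient}\label{ssec:Hirz}

Put $\zeta = e^{\pi i/3}$, $E = \C/\Z[\zeta]$, and $A = E \times E$, with coordinates $(z,w)$. The four elliptic curves
\[
T_\infty = \{z = 0\}, \qquad T_\alpha = \{w = \alpha z\} \quad (\alpha = 0, 1, \zeta)
\]
meet one another only at the origin. Blowing up the origin gives a surface $A^*$ on which their proper transforms are disjoint. Let $Y \subset A^*$ be the complement of these proper transforms. We use the following known result.

\begin{thm}[Hirzebruch \cite{Hirzebruch}, Holzapfel \cite{Holzapfel86, Holzapfel04}]\label{thm:Hirz}
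There is a torsion free lattice $\Gamma \subset \PU(2,1)$ with unipotent parabolic elements such that $Y = \B^2/\Gamma$ and $Y^* = A^*$. After conjugation, $\Gamma$ is commensurable with the image of $\SU(2,1;\Z[\zeta])$.
\end{thm}

From now on $\Gamma$ denotes this lattice.

\subsection{Neatness}\label{ssec:Neat}

We call a subgroup of $\PU(2,1)$ \emph{neat} if it is the image of a subgroup of $\SU(2,1)$ whose eigenvalues, taken over all its elements, generate a torsion free subgroup of $\C^\times$. This property passes to subgroups. Let $\Delta$ be the normalizer of $\Gamma$ in $\PU(2,1)$. As for any lattice in $\PU(2,1)$, the index $[\Delta : \Gamma]$ is finite. The first lemma is a version of the classical argument of Minkowski and Serre for congruence subgroups of level $3$.

\begin{lem}\label{lem:Cubes}
The cubes of the unipotent elements of $\Delta$ generate a neat group.
\end{lem}

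\begin{proof}
Let $H \subset \SU(2,1)$ be generated by the unipotent matrices $u$ whose images lie in $\Delta$. By Theorem \ref{thm:Hirz}, a finite index subgroup of $H$ has entries in $\Z[\zeta]$. Since $u = \exp(\frac1r \log u^r)$ for all $r \ge 1$, the group $H$ has entries in $\Q(\zeta)$. It therefore preserves a lattice $L \subset \Q(\zeta)^3$, namely the sum of the finitely many $H$-translates of $\Z[\zeta]^3$.

From $(u-1)^3 = 0$ we get $u^3 = 1 + 3(u^2-u)$, so the group generated by the cubes $u^3$ acts trivially on $L/3L$. Its eigenvalues are closed under inversion, and every product of them has the form $1+3x$ with $x$ an algebraic integer. If $1+3x$ is a root of unity, then all conjugates of $x$ have absolute value at most $2/3$, and so $x = 0$.
\end{proof}

The next proof uses two elements of the known symmetry group of Hirzebruch's configuration, which has order $72$ (see \cite{Eyssidieux, Stover}).

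\begin{lem}\label{lem:Neat}
The preimage $N$ of $3\pi_1(A)$ under $\Gamma = \pi_1(Y) \to \pi_1(A^*) = \pi_1(A)$ is neat.
\end{lem}

\begin{proof}
We show that $N$ is generated by cubes of unipotent elements of $\Delta$. By van Kampen's theorem, the kernel of $\Gamma \to \pi_1(A)$ is generated by meridians, that is, by conjugates of small loops around the four boundary curves. Also $\pi_1(A) = \pi_1(T_0) \times \pi_1(T_\infty)$ is generated by the images of two cusp groups, whose elements are unipotent. Hence $N$ is generated by meridians and by cubes of unipotent elements of $\Gamma$. It remains to find a unipotent cube root in $\Delta$ of each meridian $\mu$.

The automorphisms $(z,w) \mapsto (\zeta^2 z, w-z)$ and $(z,w) \mapsto (w, \zeta z)$ of $A$ permute the four curves as $(T_1\ T_0\ T_\zeta)$ and $(T_0\ T_\infty)(T_1\ T_\zeta)$, so they generate a group that is transitive on them. The first has order $3$ and fixes $T_\infty$ pointwise. A conjugate of it thus gives an automorphism $\sigma$ of $(A^*, Y)$ of order $3$ that fixes pointwise the boundary curve encircled by $\mu$.

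Take the standard coordinates at the fixed point of $\mu$, in which the ball is $\{\operatorname{Im} t > |s|^2\}$ and $\mu^{\pm1}(s,t) = (s,t+1)$. Lift $\sigma$ to an element of $\Delta$ fixing the point at infinity. The lift has the form
\[
(s,t) \longmapsto (as+b,\ t + 2ia\bar b s + i|b|^2 + c), \qquad |a| = 1,\ b \in \C,\ c \in \R.
\]
The elements of $\Gamma$ fixing infinity have $a = 1$, their coefficients $b$ form a lattice $\Lambda \subset \C$, and the boundary curve is $\C/\Lambda$ with coordinate $s$. As $\sigma$ is the identity on this curve, our lift has $a = 1$ and $b \in \Lambda$. After composing with an element of $\Gamma$, it becomes $(s,t) \mapsto (s,t+c)$, and $c \in \pm\frac13 + \Z$ because $\sigma$ has order $3$. Therefore $\Delta$ contains the unipotent maps $(s,t) \mapsto (s, t \pm \frac13)$, one of which has cube $\mu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:Main}}\label{sec:Proof}
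%%%%%%%%%%%%%%%%%%%%

Fix $n \ge 1$, and let $X$ be the blowup of $A$ at $F = E[3] \times E[3 \cdot 2^n]$. For each $1 \le j \le n$, the isogeny
\[
\varphi_j : A \to A, \qquad \varphi_j(z,w) = 3\,(z,\ 2^j z + 2^n w),
\]
has kernel $F$, so it lifts to a finite \'etale cover $X \to A^*$. Let $Y_j \subset X$ be the preimage of $Y$ under this cover. By \S\ref{ssec:Ball}, $Y_j = \B^2/\Gamma_j$ is a ball quotient with toroidal compactification $X$. The image of $\Gamma_j \subset \Gamma$ in $\pi_1(A)$ lies in $(\varphi_j)_*\pi_1(A) \subset 3\pi_1(A)$, so $\Gamma_j$ is neat by Lemma \ref{lem:Neat}.

The cusps of $Y_j$ correspond to the components of the four curves
\begin{align*}
\varphi_j^{-1}(T_\infty) &= \{3z = 0\}, \\
\varphi_j^{-1}(T_0) &= \{3 \cdot 2^j\,(z + 2^{n-j} w) = 0\}, \\
\varphi_j^{-1}(T_\alpha) &= \{3\,((2^j - \alpha) z + 2^n w) = 0\} \qquad (\alpha = 1, \zeta).
\end{align*}
Each equation is written as $d(az+bw) = 0$ with $d$ a positive integer and $a, b$ coprime in $\Z[\zeta]$. In the last line, coprimality holds because $2^j - \alpha$ is a unit modulo $2$. Such a pair $(a,b)$ is the first row of a matrix in $\SL_2(\Z[\zeta])$, and this automorphism of $A$ carries the curve to $E[d] \times E$, which has $d^2$ components. Hence $Y_j$ has
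\[
9 + 9 \cdot 4^j + 9 + 9 = 9\,(4^j+3)
\]
cusps. These numbers are distinct, so no two of $Y_1, \dots, Y_n$ are even homeomorphic. \qed

\end{document}
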